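\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\uf}{u^{\flat}}
\newcommand{\us}{u^{\sharp}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Wave packets inside convex domains]{Wave packets inside convex domains and the derivation of the Vlasov equation with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical Schr\"odinger equation in a smooth convex domain, with Dirichlet boundary condition. We prove that a wave packet of width $h^{1/2}$ stays within $Ce^{Ct}h^{1/3}$ of the billiard trajectory, uniformly in the angle of incidence and in the number of reflections. The exponent $1/3$ is optimal, and the loss with respect to free space is produced at angles of order $h^{1/6}$. The estimate is stable under coupling to other particles. As a consequence, we derive the Vlasov equation with specular reflection from the $N$-body Schr\"odinger equation with a smooth interaction, at rate $h^{1/3}+N^{-1/2}$ and with no relation between $h$ and $N$. For bounded phase space densities we recover the free space rate $h^{1/2}+N^{-1/2}$.
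\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, $h\in(0,1]$ and $p=-ih\nabla$. We study
\begin{equation}\label{S}
ih\partial_t\psi=\big(\tfrac12p^2+V(t,x)\big)\psi\ \text{ in }\Omega,\qquad \psi|_{\partial\Omega}=0,\qquad \psi|_{t=0}=\psi_0 .
\end{equation}
On $\R^d$, a wave packet follows Newton's equation \cite{He,Ha}. If $V$ has bounded Hessian and $(X(t),v(t))$ is a classical trajectory, then
\begin{equation}\label{free}
\|(x-X(t))\psi(t)\|_{L^2}+\|(p-v(t))\psi(t)\|_{L^2}\le Ce^{Ct}h^{1/2}
\end{equation}
holds for all $t\ge0$ as soon as the left-hand side is $O(h^{1/2})$ at $t=0$. The proof only uses that the classical vector field is Lipschitz. Golse and Paul \cite{GP}, following \cite{Do,GMP}, turned this into a derivation of the Vlasov equation from the $N$-body Schr\"odinger equation, at rate $h^{1/2}+N^{-1/2}$. Earlier derivations, without rate, are in \cite{NS,Sp,LP}. Later works allow singular interactions or magnetic fields \cite{LS,CLS,CS}. None of them has a boundary.

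A wall destroys the Lipschitz property. A ray meeting a convex boundary at an angle $\vartheta$ is reflected about $1/\vartheta$ times per unit of time, and the derivatives of the flow blow up as $\vartheta\to0$ \cite[Theorem on the derivatives of specular cycles]{GKTT}. Singularities \cite{MS} and semiclassical measures \cite{GL} are known to follow generalized rays, but these statements carry no rate. Gaussian beams \cite{Ra} and the Egorov theorems of \cite{ZZ,DZ} are quantitative, but exclude a neighborhood of the glancing set. The Vlasov equation with specular reflection is well understood as a kinetic model \cite{Gu,HV,CI}. To our knowledge, however, it has not been derived with a rate from quantum dynamics, and no substitute for \eqref{free} was known up to glancing, even for $V=0$.

We need a few definitions. Let $r\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Set $n=\nabla r$. On the boundary, $n$ is the inner normal and $\II_x(u)=-\nabla^2r(x)(u,u)$ is the second fundamental form. Fix $M\ge1$ and $T>0$. We write $V\in\cV_M$ if $V:[0,T]\to C^3(\overline\Omega;\R)$ has norm and Lipschitz constant at most $M$, and if $t\mapsto\partial_t\nabla V\in C^0(\overline\Omega)$ has total variation at most $M(1+|J|)$ on every interval $J$.

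A \emph{trajectory} $z(t)=(X(t),v(t))$ starts with $X(0)\in\Omega$ and solves $\dot X=v$, $\dot v=-\nabla V(t,X)$, except at finitely many transversal specular reflections. It is \emph{admissible} if, for some $v_-\ge0$, we have $v_-\le|v(t)|\le M$ on $[0,T]$ and
\begin{equation}\label{conv}
\II_x(u)+\partial_nV(t,x)\ge1/M\qquad\text{for all } x\in\partial\Omega,\ u\in T_x\partial\Omega,\ v_-\le|u|\le M .
\end{equation}
This says that a grazing particle is pressed against the wall. For $M$ large, it holds if $\partial\Omega$ has positive principal curvatures, $V=0$ and $v_->0$. It also holds if $\Omega$ is convex and the force points strictly outwards on $\partial\Omega$. Without such a condition, generalized rays need not be unique \cite[Section 24.3]{Ho}.

The normal velocity is not defined during a reflection, so we measure localization with observables that reflections preserve. Let $Z_1,\dots,Z_J$ generate the $C^\infty(\overline\Omega)$-module of vector fields tangent to $\partial\Omega$. For $z=(X,v)$ and a unit vector $\psi\in H^2\cap H^1_0$, set
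\begin{equation}\label{D}
\cD(\psi,z)=\|(x-X)\psi\|+\|(p^2-|v|^2)\psi\|+\sum_j\|(Z_j\cdot p-Z_j(X)\cdot v)\psi\| .
\end{equation}
For $|v|\le M$, another choice of generators gives an equivalent quantity. Note that $\cD$ controls the whole momentum away from the wall. Finally, let
\[
\vartheta(z)=\big(r(X)+(n(X)\cdot v)^2\big)^{1/2},\qquad
\varepsilon(z)=\min\Big(\frac{h^{1/2}}{\vartheta(z)},\ \vartheta(z)^2+h^{1/2}\Big)\le2h^{1/3}.
\]

\begin{thm}\label{main}
There exists $C=C(\Omega,M)$ such that the following holds for all $T>0$ and $h\in(0,1]$. Let $V\in\cV_M$, let $z(t)$ be an admissible trajectory, and let $\psi$ solve \eqref{S} with $\cD(\psi_0,z(0))\le Mh^{1/2}$. Then, for $0\le t\le T$,
\begin{equation}\label{est}
\cD(\psi(t),z(t))\le Ce^{Ct}\varepsilon(z(0))\le 2Ce^{Ct}h^{1/3}.
\end{equation}
\end{thm}

\begin{rem}\label{packets}
For small $h$, such data exist at every $z=(X,v)$ with $X\in\Omega$. Take
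$\psi_z(x)=h^{-d/4}\chi_0(h^{-1/2}(x-X'))e^{iv\cdot x/h}$,
where $\chi_0$ is a normalized bump in the unit ball, $X'=X$ if $r(X)>h^{1/2}$, and $X'=X+h^{1/2}n(X)$ otherwise. We call these the standard packets.
\end{rem}

The constant in \eqref{est} does not depend on the number of reflections, and the bound is meaningful up to times $c|\log h|$. Compared with \eqref{free}, a factor $h^{-1/6}$ is lost. At incidence $\vartheta\sim h^{1/6}$, different parts of the packet bounce at slightly different periods, and in unit time they spread over the layer of width $\vartheta^2\sim h^{1/3}$ in which they travel. This does happen.

\begin{thm}\label{opt}
Let $\Omega$ be the unit disc and $V=0$. There exist $M,c>0$ such that, for all small $h$, there are $\psi_0$ and $z_0=(X_0,v_0)$ with $|v_0|=1$, $\cD(\psi_0,z_0)\le Mh^{1/2}$ and
\[
\inf_{X\in\R^2}\|(x-X)\psi(1)\|\ge c\,h^{1/3}.
\]
\end{thm}

Our main application concerns $N$ particles in $\Omega$. Let $U\in C^\infty(\overline\Omega)$ and $w\in C^\infty(\R^d)$ be real, with $w$ even, and let
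\[
H_N=\sum_{j=1}^N\big(\tfrac12p_j^2+U(x_j)\big)+\frac1N\sum_{j<k}w(x_j-x_k)
\]
on $\Omega^N$, with Dirichlet condition. The expected limit is
\begin{equation}\label{Vl}
\partial_tf+v\cdot\nabla_xf-\nabla(U+w*\rho_t)\cdot\nabla_vf=0,\qquad f(t,x,v)=f(t,x,v-2(n\cdot v)n)\ \text{ on }\partial\Omega,
\end{equation}
where $\rho_t=\int f_t\,dv$. Let $f_0$ be a probability measure on $\Omega\times\R^d$, carried by $\{v_0\le|v|\le v_1\}$. We say that $(f_t)_{t\le T}$ is a \emph{regular solution} if $f_t$ is the image of $f_0$ by the trajectories of $V=U+w*\rho_t$, and if these are admissible with a common $M$. Set $F_0=\sup_\Omega|\nabla U|+\sup_{\Omega-\Omega}|\nabla w|$.

\begin{prop}\label{exist}
Let $\Omega$ be convex. There is a unique regular solution on $[0,T]$ in each of the following cases:
\begin{itemize}
\item[(a)] $n(x)\cdot(\nabla U(x)+\nabla w(x-x'))>0$ for all $x\in\partial\Omega$ and $x'\in\overline\Omega$;
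\item[(b)] $U=0$, $w$ is radial with negative radial derivative outside the origin, and $f_0\in L^\infty$;
\item[(c)] $v_0>TF_0$ and $\kappa_0(v_0-TF_0)^2>F_0$, where $\kappa_0$ is the least principal curvature of $\partial\Omega$.
\end{itemize}
\end{prop}

\begin{thm}\label{mf}
Let $f_t$ be a regular solution of \eqref{Vl} on $[0,T]$. Let $(\psi_z)$ be a measurable family of unit vectors with $\cD(\psi_z,z)\le Mh^{1/2}$, and set
\[
\gamma=\int|\psi_z\rangle\langle\psi_z|\,df_0(z),\qquad\Gamma_N(t)=e^{-itH_N/h}\gamma^{\otimes N}e^{itH_N/h}.
\]
Let $\Gamma_N^1$ be the one-particle marginal, and $\rho_N^k$ the joint law of the positions of $k$ particles. Then, for $t\le T$, $1\le k\le N$ and $a\in C_0^\infty(\Omega\times\R^d)$,
\begin{align}
W_2\big(\rho^k_N(t),\rho_t^{\otimes k}\big)&\le C\sqrt k\,\big(h^{1/3}+N^{-1/2}\big),\label{mf1}\\
\Big|\operatorname{tr}\big(a(x,p)\Gamma^1_N(t)\big)-\int a\,df_t\Big|&\le C_a\big(h^{1/3}+N^{-1/2}\big).\label{mf2}
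\end{align}
Here $W_2$ is the quadratic Wasserstein distance, and the constants do not depend on $h$, $N$ or $k$. If $f_0\in L^\infty$, then $h^{1/3}$ may be replaced by $h^{1/2}$.
\end{thm}

No smoothness of $f_0$ is required, and $f_0$ need not vanish near the glancing set. Case (b) covers a repulsive gas in any smooth convex container on any time interval, with the same rate as in \cite{GP}. For general $f_0$, Theorem \ref{opt} (with $w=0$ and $f_0$ a Dirac mass) shows that $h^{1/3}$ cannot be improved in \eqref{mf1}. Our data are mixtures of wave packets, like the Toeplitz data of \cite{GP}. We do not treat arbitrary states, nor the Coulomb interaction.

The paper is organized as follows.
\begin{itemize}
\item Section 2 contains the main step, an estimate for a quantum ball bouncing on a half-line under an operator-valued force. We localize in the spectrum of the Airy operator and rescale so that $h/\theta^3$ becomes the small parameter, where $\theta\sim\vartheta$; this device is used for waves in \cite{ILLP}. We then compare the quantum and classical particles through their energy and through the phase of their bounce, which are the classical variables of Lazutkin \cite{La}. The phase rotates at speed $\pi/\theta$, but a rotation is skew-symmetric and drops out of the estimate.
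\item Section 3 reduces Theorem \ref{main} to Section 2, in a form that allows other particles, and proves Theorem \ref{opt}.
\item Section 4 proves Proposition \ref{exist} and Theorem \ref{mf}, by the coupling argument of \cite{Sz,GP}.
\item The appendix contains the proofs of four elementary lemmas.
\end{itemize}
All norms without subscript are $L^2$ norms or $L^2$ operator norms. We write $A\lesssim B$ when $A\le CB$. In Sections 2 and 3, $C$ depends only on $\Omega$ and $M$; in Section 4 it may also depend on $T,U,w,f_0$.

\section{A stability estimate on the half-line}

Let $N\ge1$, $\mathcal M=\partial\Omega\times\Omega^{N-1}$ and $\Lambda=1-h^2\Delta_{\partial\Omega}$. We work on $\R_+\times\mathcal M$, with first variable $r>0$, $\xi=-ih\partial_r$ and $\mathbb D=H^2\cap H^1_0(\R_+\times\mathcal M)$. Let $G(t,r)$ be a symmetric second order differential operator on $\mathcal M$, whose coefficients have two bounded $r$-derivatives and do not depend on $r$ for large $r$. We consider $u\in C^0_t\mathbb D\cap C^1_tL^2$ solving
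\begin{equation}\label{1d}
ih\partial_tu=Hu+hF,\qquad H=\tfrac12\xi^2+G(t,r).
\end{equation}
We compare $u$ with a classical ball $R(t)\ge0$, which solves $\ddot R=-1-q(t)R$ with elastic reflections at $R=0$. Here $q$ is continuous. Set
\[
P=\dot R,\qquad\theta^2=P^2+2R,\qquad m=1+|q|,\qquad A=\xi^2+2r,\qquad K=\partial_rG-1-qR .
\]
Thus $K$ is the difference between the quantum and classical forces. We write $K'=\partial_rK$ and $\rho(t)=\|(r-R)u\|$.

\begin{prop}\label{half}
Assume that $0<\theta\le M$, that $\int_s^tm\le M(1+t-s)$ for $s\le t$, and that $u$ is supported in $\{r\le M\}$. Assume also that, for a constant $\lambda\ge1$ and a function $\eta(t)$,
\begin{gather*}
\|u\|\le1,\qquad\|\Lambda u\|\le\lambda,\qquad\|K'\Lambda^{-1}\|\le Mm,\\
\|Ku\|\le Mm\rho+\eta,\qquad\|F\|+\|(A-\theta^2)u\|\le\eta .
\end{gather*}
Let $e$ be the value at $t=0$ of $\rho+\|(\xi^2-P^2)u\|+\|(r\xi-RP)u\|+\lambda h^{1/2}$. Then
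\begin{equation}\label{halfest}
\rho(t)^2\lesssim e^{Ct}\min\Big(\frac e{\theta(0)},\,\theta(0)^2+e\Big)^2+\int_0^te^{C(t-s)}\eta(s)^2\,ds .
\end{equation}
\end{prop}

In exponentials, $e$ keeps its usual meaning. Since $\theta\dot\theta=-qRP$, the quantity $\kappa=\dot\theta/\theta$ satisfies
\begin{equation}\label{theta}
|\kappa|\le m\theta/2,\qquad\text{hence}\qquad C^{-1}e^{-Ct}\le\theta(t)/\theta(0)\le Ce^{Ct}.
\end{equation}
For an operator $L(t)$ acting on $r$ only, let $L^\bullet=\partial_tL+\frac ih[H,L]$. Then
\begin{equation}\label{heis}
(ih\partial_t-H)Lu=ihL^\bullet u+hLF .
\end{equation}

\subsection{Localization in energy}
We equip $A$ with the Dirichlet condition; it commutes with $\Lambda$. Integrating by parts,
\[
\|A\phi\|^2=\|\xi^2\phi\|^2+4\|r\phi\|^2+4\|r^{1/2}\xi\phi\|^2\ge4\|r\phi\|^2 .
\]
We will make two choices of a parameter, $\mu=1$ and $\mu=\theta(t)$. In both cases $\theta\lesssim\mu\lesssim1$. Set
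\[
\nu=\theta^2+\mu^2,\quad Q=(A+\mu^2)^{-1},\quad B=(A-\theta^2)Q=1-\nu Q,\quad\uf=\nu Qu,\quad\us=Bu .
\]
Then $u=\uf+\us$, $(A-\theta^2)\uf=\nu\us$, $|\dot\nu|\lesssim m\mu^2$, and
\begin{equation}\label{res}
\|Q\|\le\mu^{-2},\qquad\|\xi Q\|=\|Q\xi\|\le\mu^{-1},\qquad\|\xi Q\xi\|\le1,\qquad\|B\|\lesssim1 .
\end{equation}
The functions $\uf$ and $\us$ lie in $\mathbb D$ and decay rapidly in $r$, and $\uf$ has two more $r$-derivatives than $u$. This justifies the computations below, in which $\xi K$ is understood in the sense of forms.

From $[K,Q]=-ihQ(\xi K'+K'\xi)Q$ and \eqref{res} we get
\begin{equation}\label{Kflat}
\|K\uf\|\lesssim\|Ku\|+hm\lambda/\mu .
\end{equation}
We measure the defect in energy by
\[
\cE^2=\langle(A-\theta^2)^2Qu,u\rangle=\|\xi\us\|^2+2\|r^{1/2}\us\|^2+\mu^2\|\us\|^2 .
\]

\begin{lemma}\label{energy}
We have $\cE(0)\lesssim e/\mu(0)$ and
\[
\frac d{dt}\cE^2\lesssim m\cE^2+\cE\Big(m\rho+\eta+\frac{hm\lambda}\mu+\frac{mR}\mu\|(\xi-P)\uf\|\Big)+\eta^2 .
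\]
\end{lemma}

\begin{proof}
The first claim follows from $\cE\le\mu^{-1}\|(A-\theta^2)u\|$. A direct computation gives
\begin{equation}\label{E}
E:=(A-\theta^2)^\bullet=-2qR(\xi-P)-2\xi K-ihK',
\end{equation}
and $E$ is symmetric. Since $Q=(A-\theta^2+\nu)^{-1}$, we have $Q^\bullet=-Q(E+\dot\nu)Q$. Therefore
\begin{equation}\label{B}
B^\bullet=\nu QEQ-\dot\nu QB .
\end{equation}
Now $(A-\theta^2)^2Q=A-\theta^2-\nu B$, and its derivative $(\cdot)^\bullet$ is $E-\nu^2QEQ-\dot\nu B^2$. Hence
\[
\frac d{dt}\cE^2=\Re\langle E(\us+2\uf),\us\rangle-\dot\nu\|\us\|^2+O\big(\|F\|\,\|(A-\theta^2)u\|\big).
\]
The last two terms are $O(m\cE^2+\eta^2)$. In the first one we insert \eqref{E}, and use $\|\xi\us\|\le\cE$ and $\|\us\|\le\cE/\mu$. By \eqref{Kflat}, the terms with $K$ and $K'$ contribute $O((\|Ku\|+hm\lambda/\mu)\cE)$. Since $R\le\theta^2$ and $|P|\le\theta$, we have $|q|R\,|\langle(\xi-P)\us,\us\rangle|\lesssim m\cE^2$. The remaining term is $O(mR\|(\xi-P)\uf\|\cE/\mu)$.
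\end{proof}

\subsection{Localization in phase}
In this subsection $\mu=\theta$, and we assume $\theta\ge h^{1/3}$. We rescale by
\[
s=\frac{2r}{\theta^2},\qquad\sigma=\frac\xi\theta=-i\hbar\partial_s,\qquad\hbar=\frac{2h}{\theta^3}\le2,\qquad a=\frac{2R}{\theta^2},\qquad b=\frac P\theta .
\]
Then $a+b^2=1$. The operator $\cA=\sigma^2+s-1$ satisfies $\cA\uf=2\us$.

Between two reflections $b$ goes from $1$ to $-1$, so that $e^{i\pi b}$ is continuous in time. We quantize it as follows. Fix $S\in C_0^\infty([0,\infty))$ with $S\ge0$ and
\[
S(s)=\frac{\sin(\pi\sqrt{1-s})}{\sqrt{1-s}}\quad\text{for }0\le s\le2,\qquad\text{and let}\qquad\Phi(s)=-1+\frac\pi2\int_0^sS .
\]
On $[0,2]$ we have
\begin{equation}\label{trig}
S(s)\sim s,\qquad\Phi(s)=\cos(\pi\sqrt{1-s}),\qquad2(1-s)S'-S=-\pi\Phi .
\end{equation}
Thus $e^{i\pi b}=\Phi(a)+iS(a)b$. Define
\[
M_1=\Phi(s)-\Phi(a),\qquad M_2=S(s)\sigma-S(a)b,\qquad\cF^2=\theta^4\big(\|M_1\uf\|^2+\|M_2\uf\|^2\big).
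\]
Because $S(0)=0$, both operators are Lipschitz in $t$ across reflections, and $M_j\uf$ satisfies the Dirichlet condition.

The next two lemmas are proved in the appendix. The first recovers the distance to the wall from observables that degenerate there. We write $\hat s=\min(s,2)$.

\begin{lemma}\label{wall}
Let $\hbar>0$, $a\in[0,1]$, $b\in\R$ and $\phi\in\mathbb D$. Set $\ell=\|(\hat s-a)\phi\|$ and $N_0=\|(\hat s^2-a^2)\phi\|+\|(\hat s\sigma-ab)\phi\|$. Then $a\ell\le N_0$ and
\[
b^2\ell^2\le N_0^2+2|b|N_0\ell+N_0\|(\sigma^2-b^2)\phi\|+C\hbar\|\phi\|\,\|\sigma\phi\| .
\]
\end{lemma}

\begin{lemma}\label{garding}
Let $\cN=\|M_1\uf\|+\|M_2\uf\|+\|\cA\uf\|+\hbar^{1/2}$, and let $S_1$ be a bounded Lipschitz function with $S_1(0)=0$. Then $\|\sigma\uf\|\lesssim1$, $\|(s-1)_+\uf\|\lesssim\|\cA\uf\|+\hbar^{1/2}$, and
\[
\|(s-a)\uf\|+a\|(\sigma-b)\uf\|+\|(S_1(s)\sigma-S_1(a)b)\uf\|\lesssim\cN .
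\]
\end{lemma}

We have $\theta\|\cA\uf\|\le2\cE$ and $\theta^2\hbar^{1/2}\lesssim h^{1/2}$. Since $u$ is supported in $\{r\le M\}$, we also have $\rho\lesssim\|(r-R)\uf\|+\cE$. Hence Lemma \ref{garding} yields
\begin{equation}\label{close}
\rho+\frac R\theta\|(\xi-P)\uf\|+\theta^2\cN\lesssim\cE+\cF+h^{1/2}.
\end{equation}

\begin{lemma}\label{phase}
We have $\cF(0)\lesssim e/\theta(0)$ and
\[
\frac d{dt}\cF^2\lesssim\cF\Big(m\big(\cE+\cF+\lambda h^{1/2}/\theta\big)+\eta\Big).
\]
\end{lemma}

\begin{proof}
At $t=0$, clearly $\theta^2\|M_1u\|\lesssim e$. With $S_0=S/s$ we may write
\[
\theta^2M_2=\frac2\theta S_0(s)(r\xi-RP)+\theta^2ab\,(S_0(s)-S_0(a)),
\]
so that $\theta^2\|M_2u\|\lesssim e/\theta$. Also $\theta^2\|M_j\us\|\lesssim\theta\cE$. This gives the first claim.

For a function $f$ of $s$, we compute
\[
f^\bullet=\frac2\theta f'\sigma-\frac{i\hbar}\theta f''-2\kappa sf',\qquad\sigma^\bullet=-\frac{1+qR+K}\theta-\kappa\sigma .
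\]
Between reflections, $\dot a=2b/\theta-2\kappa a$ and $\dot b=-(1+qR)/\theta-\kappa b$. By \eqref{trig},
\[
2S'\sigma^2-S=-\pi\Phi+2S'\cA+S_2,
\]
where $S_2(s)$ is bounded and vanishes on $[0,2]$. With $S_1=2sS'+S$, we obtain
\begin{equation}\label{rot}
M_1^\bullet=\frac\pi\theta M_2+\mathcal R_1,\qquad M_2^\bullet=-\frac\pi\theta M_1+\mathcal R_2,
\end{equation}
where
\begin{align*}
\mathcal R_1&=-\frac{i\hbar}\theta\Phi''-2\kappa\big(s\Phi'(s)-a\Phi'(a)\big),\\
\mathcal R_2&=\frac1\theta\big(2S'\cA+S_2-i\hbar S''\sigma-SK\big)-\frac{qR}\theta\big(S(s)-S(a)\big)-\kappa\big(S_1(s)\sigma-S_1(a)b\big).
\end{align*}
Both $|\kappa|$ and $|q|R/\theta$ are $O(m\theta)$. By Lemma \ref{garding},
\begin{equation}\label{Rj}
\theta^2\|\mathcal R_j\uf\|\lesssim\cE+\theta\hbar^{1/2}+\theta\|K\uf\|+m\theta^3\cN,
\end{equation}
and $\theta\hbar^{1/2}\lesssim h^{1/2}/\theta$.

Next, \eqref{heis} and \eqref{B} give $(ih\partial_t-H)\uf=ihf_1$, with $f_1=-QE\uf+\dot\nu Q\us-i\nu QF$. By \eqref{res} and \eqref{E},
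\begin{equation}\label{f1}
\theta^2\|M_jf_1\|\lesssim\theta^2(\|f_1\|+\|\sigma f_1\|)\lesssim mR\|(\xi-P)\uf\|+\theta\|K\uf\|+hm\lambda+m\theta\cE+\theta^2\eta .
\end{equation}
Since $M_j\uf\in\mathbb D$ and $H$ is symmetric,
\[
\frac d{dt}\cF^2=4\kappa\cF^2+2\theta^4\sum_{j=1,2}\Re\langle M_j^\bullet\uf+M_jf_1,M_j\uf\rangle .
\]
The two terms of size $\pi/\theta$ coming from \eqref{rot} cancel exactly. We conclude by \eqref{Rj}, \eqref{f1}, \eqref{Kflat} and \eqref{close}.
\end{proof}

\subsection{End of the proof of Proposition \ref{half}}
Take first $\mu=1$. Then $R\|(\xi-P)\uf\|\lesssim\theta^2$ by \eqref{res}. Moreover $\|r\uf\|\le\|A\uf\|\lesssim\theta^2+\cE$, so that $\rho\lesssim\theta^2+\cE$. Lemma \ref{energy} gives
\[
\frac d{dt}\cE^2\lesssim m(\cE^2+\theta^4+\lambda^2h^2)+\eta^2 .
\]
Gronwall's lemma, \eqref{theta} and the assumption on $\int m$ yield \eqref{halfest} with the second entry of the minimum.

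It remains to obtain the first entry. Suppose that $\theta<h^{1/3}$ somewhere in $[0,t]$. Then $\theta(0)^2\lesssim e^{Ct}h^{2/3}$ by \eqref{theta}, and $h^{2/3}\le e$, so the first bound follows from the second. Otherwise take $\mu=\theta$ and $y=\cE^2+\cF^2$. Lemmas \ref{energy} and \ref{phase}, together with \eqref{close}, give
\[
y(0)\lesssim e^2/\theta(0)^2,\qquad\dot y\lesssim m\big(y+\lambda^2h/\theta^2\big)+\eta^2,\qquad\rho^2\lesssim y+h .
\]
We conclude again by Gronwall's lemma and \eqref{theta}.\qed

\section{Localization estimates inside $\Omega$}

We prove a stronger form of Theorem \ref{main}. Let $x'\in\Omega^{N-1}$ denote the positions of the other particles, and $p'=-ih\nabla_{x'}$. Let $Y(t,x,x')$ be real, Lipschitz in $t$ with values in $C^2(\overline\Omega^N)$, and such that $|\nabla_xY|+|\nabla_x^2Y|\le M$. Consider a unit solution $\psi\in C^0_t(H^2\cap H^1_0(\Omega^N))$ of
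\begin{equation}\label{SY}
ih\partial_t\psi=\big(\tfrac12p^2+\tfrac12p'^2+V(t,x)+Y(t,x,x')\big)\psi .
\end{equation}
We define $\cD(t)=\cD(\psi(t),z(t))$ by \eqref{D}, with norms in $L^2(\Omega^N)$, and we set $\delta(t)=\|(\nabla_xY)\psi(t)\|$.

\begin{thm}\label{gen}
Let $V\in\cV_M$, let $z(t)$ be an admissible trajectory for $V$, and assume $\cD(0)\le Mh^{1/2}$. Then, with constants independent of $N$,
\[
\cD(t)^2\lesssim e^{Ct}\varepsilon(z(0))^2+\int_0^te^{C(t-s)}\delta(s)^2\,ds .
\]
\end{thm}

Theorem \ref{main} is the case $N=1$, $Y=0$.

Fix $r_0\le1/4$ such that $(r,y)\in[0,4r_0]\times\partial\Omega$ are normal coordinates on $\{r\le4r_0\}$. Let $\chi(r)$ be a cut-off equal to $1$ on $[0,2r_0]$ and supported in $[0,3r_0)$. Along the trajectory, set
\[
R=r(X),\qquad P=n(X)\cdot v,\qquad g=-\nabla^2r(X)(v,v)+n(X)\cdot\nabla V(t,X).
\]
Then $\ddot R=-g$ between reflections, and $\vartheta^2=R+P^2$ is continuous in $t$. In this section $\rho=\|(r-R)\psi\|$. The next lemma, proved in the appendix, is essentially the velocity lemma of \cite{Gu,GKTT}.

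\begin{lemma}\label{classical}
Let $V\in\cV_M$ satisfy \eqref{conv}. A motion starting in $\Omega$, whose speed stays in $[v_-,M]$, is defined on $[0,T]$ and has finitely many reflections, all transversal. The variation of $v$ on an interval $J$ is at most $C(1+|J|)$, where $C$ depends only on $\Omega$ and on the bounds for $|v|$ and $|\nabla V|$. There is $c\in(0,r_0]$ such that, on any interval $J$ where $\vartheta\le c$, the function $g$ is Lipschitz and
\[
g\sim1,\qquad|\dot g|\lesssim1,\qquad\operatorname{Var}_J\dot g\lesssim1+|J| .
\]
\end{lemma}

\subsection{Observables preserved by reflections}
We call $\mathcal Q(x,v)$ \emph{specular} if it is a polynomial of degree at most two in $v$, with smooth coefficients, which is invariant under $v\mapsto v-2(n\cdot v)n$ when $x\in\partial\Omega$. The following lemma is also proved in the appendix.

\begin{lemma}\label{closure}
If $\mathcal Q$ is specular, then $\|(\mathcal Q(x,p)-\mathcal Q(z))\psi\|\lesssim\cD+h$, for any ordering of the operators. If $f(x,x')$ is real and $|f|+|\nabla_xf|\lesssim1$, then $\|fp\psi\|\lesssim\|f\psi\|+\cD+h$.
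\end{lemma}

We now make a special choice of generators $Z_j$. We take the fields $r^2\partial_{x_i}$, the field $\chi r\partial_r$, and the fields $\chi\beta(y)\cdot\partial_y$, where $\beta$ runs over a finite family spanning $T\partial\Omega$. For each of them, $v\cdot\nabla_x(Z_j\cdot v)$ is specular. Indeed, in normal coordinates the kinetic energy is $\frac12\xi^2$ plus a function of $r$ and of the tangential variables, and its Poisson bracket with $Z_j\cdot v$ is even in $\xi$ at $r=0$.

Let $(f_i)$ be the list made of $r^2$, the components of $r^2x$, and the components of $\chi(r)y$, where $y\in\partial\Omega\subset\R^d$. Each $\nabla f_i$ is tangent to $\partial\Omega$, and $x\mapsto((f_i(x))_i,r(x))$ is an embedding of $\overline\Omega$. Set
\[
\cD_0=\sum_i\|(f_i-f_i(X))\psi\|+\sum_j\|(Z_j\cdot p-Z_j(X)\cdot v)\psi\|+\|(p^2+2V-|v|^2-2V(t,X))\psi\| .
\]
Then
\begin{equation}\label{split}
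\cD_0\lesssim\cD\lesssim\cD_0+\rho .
\end{equation}

\begin{lemma}\label{easy}
We have $\|p^2\psi(t)\|\lesssim(1+t)^2$ and $\cD_0(t)\lesssim h^{1/2}+\int_0^t(\cD+\delta+h)\,ds$.
\end{lemma}

\begin{proof}
Let $L$ be one of the observables in $\cD_0$, and $l(t)$ its classical value. The function $l$ is continuous at reflections, hence Lipschitz. The operators $f_i$ and $Z_j\cdot p$ map $H^2\cap H_0^1$ into $H^1_0$, while $p^2$ commutes with the Dirichlet kinetic energy. So $(L-l)\psi$ is a weak solution of the Dirichlet problem \eqref{SY} with source $ih(L^\bullet-\dot l)\psi$, where $L^\bullet$ is the Heisenberg derivative for \eqref{SY}. By Duhamel's formula, it is enough to show that $\|(L^\bullet-\dot l)\psi\|\lesssim\cD+\delta+h$.

Up to terms which are $O(h(1+\cD))$ when applied to $\psi$, the operator $L^\bullet$ equals, respectively,
\[
\nabla f_i\cdot p,\qquad\nabla Z_j(p,p)-Z_j\cdot\nabla V-Z_j\cdot\nabla_xY,\qquad2\partial_tV-2\nabla_xY\cdot p .
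\]
The derivative $\dot l$ is the classical value of the same expression without $Y$. Lemma \ref{closure} gives the required bound, since $\nabla V$ and $\partial_tV$ are Lipschitz in $x$.

The last formula also shows that $\|(p^2+2V)\psi\|$ grows at a rate $O(1+\|p^2\psi\|^{1/2})$. This gives the first claim.
\end{proof}

It remains to estimate $\rho$. Let $j(r,y)\,dr\,dy$ be the Lebesgue measure in normal coordinates, and set $\phi=\chi j^{1/2}\psi\in\mathbb D$. Assume $R\le r_0$. Then $|1-\chi|\lesssim|r^2-R^2|$, so that
\begin{equation}\label{loc}
\rho\lesssim\|(r-R)\phi\|+\cD_0,\qquad\|(r^2-R^2)\phi\|+\|(r\xi-RP)\phi\|\lesssim\cD_0+h .
\end{equation}
Lemma \ref{closure}, applied to $\chi\mathcal Q$, shows that for $\mathcal Q$ specular and written in normal coordinates,
\begin{equation}\label{locQ}
\|(\mathcal Q(x,p)-\mathcal Q(z))\phi\|\lesssim\cD+h .
\end{equation}

\subsection{The transverse regime $\vartheta\ge c$}
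Here $c$ is the constant of Lemma \ref{classical}.

\begin{lemma}\label{transv}
If $\vartheta(z(t))\ge c$, then $\cD(t)\lesssim\cD_0(t)+h^{1/2}$.
\end{lemma}

\begin{proof}
If $R\ge c^2/2$, then $\rho\le R^{-1}\|(r^2-R^2)\psi\|\lesssim\cD_0$. Otherwise $P^2\ge c^2/2$. We then apply Lemma \ref{wall} to $\phi$, with $s=r$, $\hbar=h$, $a=R$ and $b=P$. By \eqref{loc}, $N_0\lesssim\cD_0+h$. By \eqref{locQ} and \eqref{split}, $\|(\xi^2-P^2)\phi\|\lesssim\cD_0+\rho+h$. Hence
\[
\rho^2\lesssim(\cD_0+h)(\cD_0+\rho+h)+h(1+\cD_0+\rho).
\]
This gives $\rho\lesssim\cD_0+h^{1/2}$, and we conclude by \eqref{split}.
\end{proof}

\subsection{The tangent regime $\vartheta\le c$}

\begin{lemma}\label{tang}
Assume $\vartheta\le c$ on $[t_0,t_1]$. Set $\vartheta_0=\vartheta(z(t_0))$ and $e_1=\cD(t_0)+(1+t_1)^2h^{1/2}$. Then
\[
\cD(t_1)^2\lesssim\cD_0(t_1)^2+e^{C(t_1-t_0)}\min\Big(\frac{e_1}{\vartheta_0},\,\vartheta_0^2+e_1\Big)^2+\int_{t_0}^{t_1}e^{C(t_1-s)}(\cD+\delta+h)^2\,ds .
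\]
\end{lemma}

\begin{proof}
In normal coordinates, $j^{1/2}p^2j^{-1/2}=\xi^2+h^2T(r)$, where $T(r)$ is a symmetric second order operator on $\partial\Omega$. Hence $\phi$ solves \eqref{1d} with
\[
G=\tfrac12h^2T(r)+\tfrac12p'^2+V+Y,\qquad F=(i\chi'\xi+\tfrac h2\chi'')j^{1/2}\psi .
\]
The field $\chi'\partial_r$ is tangent to $\partial\Omega$ and vanishes at $X$. By Hamilton's equations, the principal symbol of $\frac12h^2\partial_rT$ is $-\nabla^2r(v,v)$, which is specular. Therefore Lemma \ref{closure} and \eqref{locQ} give
\begin{equation}\label{FK}
\|F\|+\|(\partial_rG-g(t))\phi\|\lesssim\cD+\delta+h .
\end{equation}
Also $\|\partial_r^2G\,\Lambda^{-1}\|\lesssim1$. By Lemma \ref{easy} and elliptic regularity, $\|\Lambda\phi\|\lesssim(1+t_1)^2$.

\emph{Smoothing the gravity.} By Lemma \ref{classical}, there are smooth functions $g_k\to g$, uniformly on $[t_0,t_1]$, with $g_k\sim1$, $|\dot g_k|\lesssim1$ and $\int_J|\ddot g_k|\lesssim1+|J|$. Let $R_k$ solve $\ddot R_k=-g_k$, with elastic reflections and the same data as $R$ at $t_0$. The reflections of $R$ are transversal and finite in number. Hence $R_k$, $\dot R_k^2$ and $R_k\dot R_k$ converge uniformly to $R$, $P^2$ and $RP$. Below, $o(1)$ refers to $k\to\infty$ with $h$ and the trajectory fixed.

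\emph{Making the gravity constant.} We use a lens transform \cite{Ni}. Set
\[
L=g_k^{-1/3},\qquad d\tau=L^{-2}dt,\qquad r=L\tilde r,\qquad u(\tau,\tilde r)=L^{1/2}e^{-iL\dot L\tilde r^2/2h}\phi(t,L\tilde r).
\]
This map is unitary, and $\tilde\xi=-ih\partial_{\tilde r}$ corresponds to $L\xi-\dot Lr$. Let $q=L^3\ddot L$. Then $\tilde R=R_k/L$ solves $\tilde R''=-1-q\tilde R$ in the time $\tau$, and its velocity is $\tilde P=L\dot R_k-\dot LR_k$. In particular $\theta^2=\tilde P^2+2\tilde R\sim\vartheta^2$ for large $k$. The function $u$ solves \eqref{1d} with a source of norm $L^2\|F\|$ and with
\[
\tilde G=\frac{q\,r^2}{2L^2}+L^2G(t,r),\qquad r=L\tilde r .
\]
For $r\ge3r_0$, where $u=0$, we replace $r$ in this formula by a smooth function of $r$ with values in $[0,4r_0]$, constant for large $r$. On the support of $u$,
\[
K=q(\tilde r-\tilde R)+L^3(\partial_rG-g_k).
\]
The symbols $(L\xi-\dot Lr)^2$ and $r(L\xi-\dot Lr)$ are specular. By \eqref{locQ} and \eqref{FK}, the hypotheses of Proposition \ref{half} hold, with a larger $M$ independent of $k$, and with
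\[
\lambda\lesssim(1+t_1)^2,\qquad\eta\lesssim\cD+\delta+h+o(1),\qquad e\lesssim e_1+o(1).
\]
We apply \eqref{halfest}, recall that $d\tau\sim dt$, and let $k\to\infty$. The lemma then follows from \eqref{loc} and \eqref{split}.
\end{proof}

\subsection{End of the proof of Theorem \ref{gen}}
Let $\varepsilon=\varepsilon(z(0))$, and note that $\varepsilon\gtrsim h^{1/2}$. We claim that
\begin{equation}\label{pre}
\cD(t)^2\lesssim e^{Ct}\varepsilon^2+\int_0^te^{C(t-s)}\big(\cD(s)^2+\delta(s)^2\big)\,ds .
\end{equation}
By Lemma \ref{easy} and the Cauchy--Schwarz inequality, $\cD_0(t)^2$ satisfies this bound. By Lemma \ref{transv}, \eqref{pre} therefore holds whenever $\vartheta(z(t))\ge c$.

Otherwise, let $t_0\ge0$ be the least time such that $\vartheta\le c$ on $[t_0,t]$, and apply Lemma \ref{tang}. If $t_0=0$, the minimum in that lemma is $O((1+t)^2\varepsilon)$. If $t_0>0$, then $\vartheta_0=c$, so the minimum is $O(e_1)$, and $\cD(t_0)$ satisfies \eqref{pre} by the previous case. In both cases \eqref{pre} follows. Gronwall's lemma completes the proof.\qed

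\subsection{Optimality: proof of Theorem \ref{opt}}
In the unit disc, consider the trajectory starting at $(\sqrt{1-l^2},0)$ with velocity $(0,1)$. It satisfies $|X(t)|^2=1-l^2+\operatorname{dist}(t,2l\mathbb Z)^2$.

Let $k=\lfloor\alpha h^{-1/6}\rfloor$, where $\alpha>0$ is small and fixed. Let $z_1,z_2$ be the trajectories with $l_1=1/(2k)$ and $l_2=1/(2k+1)$. Then $|X_1(1)|^2=1-l_1^2$ and $|X_2(1)|=1$. Hence, for small $h$,
\[
|X_1(0)-X_2(0)|\sim\alpha^{-3}h^{1/2},\qquad\Delta:=|X_1(1)-X_2(1)|\ge\frac{h^{1/3}}{8\alpha^2}.
\]
Let $\psi_1,\psi_2$ be the solutions whose data are the standard packets at $z_1(0),z_2(0)$. For small $\alpha$ these data have disjoint supports. So $\psi=(\psi_1+\psi_2)/\sqrt2$ is a unit vector, and $\cD(\psi(0),z_1(0))\lesssim\alpha^{-3}h^{1/2}$.

Theorem \ref{main} gives $\|(x-X_i(1))\psi_i(1)\|\le C_0h^{1/3}$, with $C_0$ independent of $\alpha$. Let $B_i$ be the ball of center $X_i(1)$ and radius $\Delta/4$. For small $\alpha$, Chebyshev's inequality shows that $\psi_i(1)$ has norm at most $1/4$ outside $B_i$. Thus $\psi(1)$ has norm at least $1/(2\sqrt2)$ on each $B_i$. Every point of $\R^2$ is at distance at least $\Delta/4$ from one of the two balls, and the theorem follows.\qed

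\section{The mean-field limit}

Suppose that $\rho_t$ is the image of $f_0$ by a family of trajectories $X(t,z)$ whose velocities are bounded, with uniformly bounded variation. Then $V=U+w*\rho_t$ satisfies
\[
\partial_t\nabla V(t,x)=-\int\nabla^2w(x-X(t,z))\,v(t,z)\,df_0(z).
\]
Hence $V\in\cV_{M'}$, where $M'$ depends only on these bounds and on $U,w$. By Lemma \ref{classical} and its proof, this applies to every regular solution.

\subsection{Proof of Proposition \ref{exist}}
Let $V_1,V_2\in\cV_M$, and let $z_1,z_2$ be admissible trajectories for $V_1,V_2$ with the same initial point. Let $\psi$ solve \eqref{S} with potential $V_2$ and a standard packet as data. Apply Theorem \ref{gen}, with $N=1$, first to $(V,Y)=(V_2,0)$ and then to $(V,Y)=(V_1,V_2-V_1)$. Letting $h\to0$, we get
\begin{equation}\label{dob}
|X_1(t)-X_2(t)|^2\lesssim\int_0^t\|\nabla(V_1-V_2)(s)\|_{L^\infty}^2\,ds .
\end{equation}
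Since $\nabla w$ is Lipschitz, uniqueness follows from \eqref{dob} and Gronwall's lemma.

For existence, let $\rho^0_t=\rho_0$ and $V^k=U+w*\rho^k_t$. Let $X^{k+1}$ be the flow of $V^k$, and $\rho^{k+1}_t$ the image of $f_0$ by $X^{k+1}(t,\cdot)$. As $|\nabla V^k|\le F_0$, all speeds lie between $v_0-TF_0$ and $v_1+TF_0$.

We check that \eqref{conv} holds uniformly in $k$. In cases (a) and (c) this is immediate. In case (b), the flow preserves the Lebesgue measure, so the densities $\rho^k_t$ are uniformly bounded. Half of their mass therefore lies in a fixed compact subset of $\Omega$. By convexity, $n(x)\cdot\nabla w(x-x')>0$ for $x\in\partial\Omega$ and $x'\in\Omega$. So $\partial_nV^k$ has a positive lower bound on $\partial\Omega$, independent of $k$.

By Lemma \ref{classical}, the iteration is well defined, and all the $V^k$ belong to one class $\cV_{M'}$. By \eqref{dob},
\[
\sup_z|X^{k+1}-X^k|^2(t)\lesssim\int_0^t\sup_z|X^k-X^{k-1}|^2(s)\,ds,
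\]
so $X^k$ converges uniformly. Then $V^k$ converges to a potential $V$, which satisfies \eqref{conv}. By lower semicontinuity of the variation, $V\in\cV_{M'}$. By \eqref{dob} again, the limit of $X^k$ is the flow of $V$.\qed

\subsection{Proof of Theorem \ref{mf}}
Let $z_1,\dots,z_N$ be independent with law $f_0$, and let $z_j(t)=(X_j(t),v_j(t))$ be the corresponding trajectories of $V=U+w*\rho_t$. Set
\[
\Psi(t)=e^{-itH_N/h}(\psi_{z_1}\otimes\dots\otimes\psi_{z_N}),\qquad\text{so that}\qquad\Gamma_N(t)=\mathbb E\,|\Psi(t)\rangle\langle\Psi(t)| .
\]
Let $\cD_j(t)$ be the quantity \eqref{D} for $\Psi(t)$, the variable $x_j$ and the point $z_j(t)$. By symmetry, $y(t)=\mathbb E\,\cD_j(t)^2$ does not depend on $j$.

We apply Theorem \ref{gen} with $x=x_1$, and with $Y$ equal to the potential energy in $H_N$ minus $V(t,x_1)$. Since $\nabla w(0)=0$,
\[
\nabla_{x_1}Y=\frac1N\sum_{k=1}^N\nabla w(x_1-x_k)-\nabla w*\rho_t(x_1).
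\]
The bounds required on $Y$ hold uniformly in $N$. Replacing each $x_k$ by $X_k$, we get
\[
\delta\lesssim\cD_1+\frac1N\sum_k\cD_k+\Big|\frac1N\sum_k\big(\nabla w(X_1-X_k)-\nabla w*\rho_t(X_1)\big)\Big| .
\]
Given $z_1$, the terms with $k\ge2$ in the last sum are independent, bounded and centered. Hence $\mathbb E\,\delta^2\lesssim y+N^{-1}$. Theorem \ref{gen} and Gronwall's lemma give
\begin{equation}\label{y}
y(t)\lesssim\int\varepsilon(z)^2\,df_0(z)+\frac1N .
\end{equation}
The integral is at most $4h^{2/3}$. If $f_0\in L^\infty$, it is at most $h\int\vartheta^{-2}df_0\lesssim h$, because $(R+P^2)^{-1}$ is locally integrable on $\R_+\times\R$.

Given the $z_j$, draw $(x_1,\dots,x_N)$ with law $|\Psi(t)|^2$. Then $(x_j)_{j\le k}$ and $(X_j(t))_{j\le k}$ form a coupling of $\rho_N^k(t)$ and $\rho_t^{\otimes k}$, with quadratic cost at most $ky(t)$. This proves \eqref{mf1}.

For \eqref{mf2}, we use the left quantization on $\R^d$, and extend functions by zero. With $(X,v)=z_1(t)$, write
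\[
a(x,\zeta)=a(x,v)+\sum_ia_i(x,\zeta)(\zeta_i-v_i),
\]
where the $a_i$ are bounded with all their derivatives. Let $\chi_1\in C_0^\infty(\Omega)$ equal $1$ near the $x$-support of $a$. The operators $a_i(x,p)$ are bounded, and $\|a_i(x,p)(1-\chi_1)\|=O(h)$. The fields $\chi_1\partial_{x_i}$ are tangent to $\partial\Omega$. Hence
\[
\|(a(x_1,p_1)-a(z_1(t)))\Psi(t)\|\le C_a(\cD_1+h).
\]
We pair with $\Psi(t)$, take the expectation, and use \eqref{y}.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{wall}}
The bound $a\ell\le N_0$ is clear. Let $k=(\hat s-a)/(\hat s+a)$. Then
\[
|k|\le1,\qquad a|k|\le|\hat s-a|,\qquad|k|\hat s^2\le|\hat s^2-a^2|,
\]
and $k\hat s^2$ is Lipschitz, uniformly in $a$. With $f=(\hat s\sigma-ab)\phi$,
\[
\int k\big(\hat s^2|\sigma\phi|^2-a^2b^2|\phi|^2\big)=\int k\big(|f|^2+2ab\Re(f\bar\phi)\big)\le N_0^2+2|b|N_0\ell .
\]
On the other hand, an integration by parts gives
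\[
\int k\hat s^2|\sigma\phi|^2=b^2\int k\hat s^2|\phi|^2+\Re\langle(\sigma^2-b^2)\phi,k\hat s^2\phi\rangle+O(\hbar\|\phi\|\,\|\sigma\phi\|).
\]
We have $\|k\hat s^2\phi\|\le N_0$ and $k(\hat s^2-a^2)=(\hat s-a)^2$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{garding}}
Write $\phi=\uf$. Since $\|\phi\|+\|\cA\phi\|\lesssim1$, we have $\|\sigma\phi\|^2\le\langle(\cA+1)\phi,\phi\rangle\lesssim1$. Pairing $\cA\phi$ with $(s-1)_+\phi$ gives
\[
\|(s-1)_+\phi\|^2\le\|\cA\phi\|\,\|(s-1)_+\phi\|+\hbar\|\sigma\phi\|\,\|\phi\|,
\]
which is the second claim. For $f$ real, bounded and Lipschitz, we have $\|\sigma(f\phi)\|^2=\Re\langle\sigma^2\phi,f^2\phi\rangle+\hbar^2\|f'\phi\|^2$. Since $\sigma^2=\cA+1-s$, this yields
\begin{equation}\label{fsig}
\|f\sigma\phi\|\lesssim\|f\phi\|+\cN .
\end{equation}

The function $\Phi$ is nondecreasing, and $\Phi'\sim s$ on $[0,2]$. So $|\hat s^2-a^2|\lesssim|M_1|$, and $\|(\hat s^2-a^2)\phi\|\lesssim\cN$. Next write $S=\hat s\tilde S$. The function $\tilde S$ is bounded and Lipschitz, and $\tilde S(a)\sim1$. We have
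\[
\tilde S(a)(\hat s\sigma-ab)=M_2-f\sigma,\qquad f=(\tilde S(s)-\tilde S(a))\hat s,\qquad|f|\lesssim|\hat s^2-a^2| .
\]
By \eqref{fsig}, the quantity $N_0$ of Lemma \ref{wall} is $O(\cN)$.

Moreover $\sigma^2-b^2=\cA-(s-a)$ and $\|(s-a)\phi\|\le\ell+\|(s-1)_+\phi\|\lesssim\ell+\cN$. Since $a+b^2=1$, Lemma \ref{wall} gives $\ell^2\lesssim\cN^2+\cN\ell$. Hence $\|(s-a)\phi\|\lesssim\cN$. The remaining two bounds follow from \eqref{fsig}, from $|S_1(a)|\lesssim a$, and from the identities
\begin{align*}
a(\sigma-b)&=(\hat s\sigma-ab)-(\hat s-a)\sigma,\\
S_1(s)\sigma-S_1(a)b&=(S_1(s)-S_1(a))\sigma+S_1(a)(\sigma-b).
\end{align*}
This completes the proof.\qed

\subsection{Proof of Lemma \ref{classical}}
The function $P$ is bounded, has bounded derivative between reflections, and jumps by $2|P|$ at each of them. So the sum of these jumps over $J$ is $O(1+|J|)$, and the same holds for $\operatorname{Var}_Jv$. This step only uses the bounds on $|v|$ and $|\nabla V|$.

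Near $\partial\Omega$ we have $\nabla^2r\,n=0$, so $g$ is continuous at reflections. Between them,
\[
\dot g=-\nabla^3r(v,v,v)+2\nabla^2r(v,\nabla V)+n\cdot\partial_t\nabla V+v\cdot\nabla(n\cdot\nabla V).
\]
This is bounded, and has variation $O(1+|J|)$ because $V\in\cV_M$.

If $\vartheta\le c$, then $(X,v)$ is $O(c)$-close to a vector of length $|v|$ tangent to $\partial\Omega$. By \eqref{conv}, $g\ge1/(2M)$ for small $c$. In this region, $P^2+2gR\sim\vartheta^2$ is continuous in $t$, and its derivative is $2\dot gR=O(\vartheta^2)$. Hence $\vartheta$ stays bounded below on $[0,T]$. All reflections are therefore transversal, with $|P|$ bounded below. By the bound on the sum of the jumps, they are finite in number, and the motion is defined on all of $[0,T]$.\qed

\subsection{Proof of Lemma \ref{closure}}
Elliptic regularity in $x$ gives $\|p^\alpha\psi\|\lesssim1+\cD$ for $|\alpha|\le2$. Hence the ordering is irrelevant.

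Near $\partial\Omega$, write $v=v_\top+(n\cdot v)n$. The components of $v_\top$, as well as $r\,n\cdot v$, are of the form $Z\cdot v$ with $Z$ tangent. In a specular $\mathcal Q$, the terms that are odd in $n\cdot v$ are divisible by $r$. Also $(n\cdot v)^2=|v|^2-|v_\top|^2$. By a partition of unity, $\mathcal Q$ is thus a combination, with smooth coefficients, of
\[
1,\qquad|v|^2,\qquad Z_j\cdot v,\qquad(Z_j\cdot v)(Z_k\cdot v).
\]
Only the last type needs an argument. Let $L_j=Z_j\cdot p$ and $l_j=Z_j(X)\cdot v$. Then
\[
L_jL_k-l_jl_k=L_j(L_k-l_k)+l_k(L_j-l_j).
\]
The function $\varphi=(L_k-l_k)\psi$ vanishes for $x\in\partial\Omega$, and $\|\varphi\|\lesssim\cD$. Therefore
\begin{align*}
\|p\varphi\|^2&=|v|^2\|\varphi\|^2+\langle(p^2-|v|^2)\psi,(L_k-l_k)^*\varphi\rangle+\langle[p^2,L_k]\psi,\varphi\rangle\\
&\lesssim\cD^2+\cD\|p\varphi\|+h\cD .
\end{align*}
So $\|p\varphi\|\lesssim\cD+h$, which proves the first claim. The second follows from
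\[
\|p(f\psi)\|^2=\Re\langle p^2\psi,f^2\psi\rangle+h^2\|(\nabla_xf)\psi\|^2\lesssim\|f\psi\|^2+\cD\|f\psi\|+h^2 .
\]
This completes the proof.\qed

\section{Index of notations}
\begin{itemize}
\item $r$, $n$, $\II$: distance to the wall, inner normal, second fundamental form (Section 1).
\item $\cV_M$, admissible trajectory: see \eqref{conv} and the lines before it.
\item $\cD$: deviation from a classical point, \eqref{D}. $\cD_0$: the same without the distance to the wall (Section 3.1). $\rho$: deviation of that distance. $\rho_t$, $\rho_N^k$: position densities.
\item $\vartheta$, $\theta$: distance to the glancing set, before and after the lens transform. $\varepsilon$: the error in \eqref{est}.
\item $R$, $P$, $g$: height, normal velocity and effective gravity of the classical particle.
\item $A$, $Q$, $\uf$, $\us$, $\cE$: Airy operator, its resolvent, the splitting of $u$, and the defect in energy (Section 2.1).
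\item $s$, $\sigma$, $\hbar$, $a$, $b$, $M_1$, $M_2$, $\cF$: rescaled variables and the defect in phase (Section 2.2).
\item $K$, $\delta$: errors on the force, on the half-line and in $\Omega$.
\end{itemize}

\end{document}
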